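\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\act}[1]{R_\varrho(#1)}
\newcommand{\hs}{\mathbf{1}_+}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\var}{var}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{overview}{Overview of the argument}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Rates for Neural Networks with Encodable Weights\\ in Sobolev and Besov Norms}
\author{Claude}
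\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many nonzero weights of $O(\log(1/\eps))$ bits a neural network needs to approximate the unit ball of $W^{n,p}((0,1)^d)$ within $\eps$ in $W^{k,q}$. Whenever the embedding is compact, the answer is $\eps^{-d/(n-k)}/\log(1/\eps)$. This holds for every continuous, piecewise $C^3$, non-affine activation function in $W^{k,\infty}_{\mathrm{loc}}$, and it extends to Besov spaces. The gap between the upper and lower bounds of G\"uhring and Raslan is thereby closed. For $d\geq2$ and activation functions such as tanh, arctan, softplus and ELU, the sharp bound is reached with two hidden layers. We also show that one hidden layer does not suffice in this generality for any activation function.
\end{abstract}

\textbf{MSC classification (2020)}: 41A15, 41A25, 41A46, 46E35, 68T07

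\section{Introduction}

A neural network that is to solve a partial differential equation has to reproduce derivatives of the solution. For a clamped plate, for instance, the energy controls the error in $W^{2,2}$, and the residual involves derivatives of order four. The network also has to be stored, so its weights should be \emph{encodable}: at accuracy $\eps$, each should be described by $O(\log(1/\eps))$ bits. We ask for the least number $M_\eps$ of nonzero encodable weights with which every function in the unit ball of $W^{n,p}((0,1)^d)$ can be approximated within $\eps$ in a Sobolev norm of order $k<n$.

G\"uhring and Raslan \cite[Corollary~3.8, Theorem~4.9]{GR} studied this question for the $W^{k,p}$ norm and proved
\begin{equation}\label{eq:GR}
 c\,\eps^{-d/(n-k)}\big/\log_2(1/\eps)\ \leq\ M_\eps\ \leq\ C\eps^{-d/(n-k-\mu\max\{0,k-\tau\})}.
\end{equation}
Here $\mu>0$ is arbitrary, $\tau=0$ for sigmoidal activation functions and $\tau=1$ for ReLU-like ones. For $k>\tau$, their upper bound requires the activation function to approach its asymptotes exponentially fast, which excludes arctan and softsign. The two sides of \eqref{eq:GR} always differ by at least a logarithm. The present paper has two main results.

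\subsubsection*{I. The Exact Order of the Number of Encodable Weights}

The lower bound is the correct one. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:sharp}
 M_\eps\asymp \eps^{-d/(n-k)}\big/\log_2(1/\eps).
\end{equation}
This improves the upper bound in \eqref{eq:GR} as follows.
\begin{itemize}
\item Both the loss $\mu$ and the logarithmic gap disappear.
\item No behavior at infinity is required of the activation function $\varrho\in W^{k,\infty}_{\mathrm{loc}}(\R)$. It is enough that $\varrho$ is $C^3$ and non-affine on some interval, or that it has a corner like the ReLU.
\item The error may be measured in $W^{k,q}$ for every $q$ with $n-k>d(1/p-1/q)_+$. Either space may be replaced by a Besov space.
\end{itemize}

\subsubsection*{II. The Depth at Which This Order Is Attained}

For sigmoid, tanh, arctan, softsign, softplus, swish, ELU and similar functions, \eqref{eq:sharp} is attained with \emph{two hidden layers} if $d\geq2$ and with four if $d=1$, whatever $n,k,p,q$ are. For $d\geq2$ this statement is false with one hidden layer, even for unrestricted real weights (Proposition~\ref{prop:shallow}). For all other activation functions of \cite{GR}, including the ReLU and its powers, the depth is independent of $\eps$. In general it is $O(\log(1/\eps))$, which is best possible for $\varrho(t)=t^2$.

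In these networks the positions of the nonzero weights depend on the target function, as the lower bound in \eqref{eq:GR} allows. For the activation functions of \cite[Theorem~4.9]{GR}, we also attain \eqref{eq:sharp} with one architecture for the whole unit ball, at a larger constant depth (Theorem~\ref{thm:fixed}).

\subsubsection*{Related Work}

In higher-order Sobolev norms, De Ryck, Lanthaler and Mishra \cite{DLM} replaced the loss $\mu$ by a power of $\log(1/\eps)$ for tanh networks with two hidden layers and $p=\infty$. Belomestny et al.\ \cite{BNPS} used tensor product splines to obtain $O(\eps^{-d/(n-k)})$ weights for the squared ReLU in H\"older norms. Yang and He \cite{YH} treat many activation functions. With width $O(N\log N)$ and depth $O(L\log L)$, they approximate the unit ball of $W^{n,\infty}$ within $O((NL)^{-2(n-k)/d})$ in $W^{k,\infty}$, without a bound on the weights. For $k=0$, Liu et al.\ \cite{LWWZ} obtain $O(\eps^{-d/n})$ polynomially bounded weights with six or seven layers and smooth activation functions. Siegel \cite{Siegel} covers all compact embeddings into $L^q$ with very deep ReLU networks. The deep networks of \cite{YH,Siegel} can have fewer weights than \eqref{eq:sharp}, but these weights are then necessarily not encodable.

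Savings of a logarithm are known for norms without derivatives. Yarotsky \cite[Theorem~2]{Yar} obtained one for univariate Lipschitz functions by reusing a small stock of ReLU subnetworks in an architecture adapted to the target. It was extended to H\"older exponents at most one in \cite{DDFHP,SYZ}. Versions with finite precision appear in \cite{OSB} and, for specially designed activation functions, in \cite{LSYZ}. The closest result to ours is due to Nagler \cite{Nagler}. He approximates H\"older balls of every order $n$ uniformly within $O((N^2L^2\log N)^{-n/d})$ by ReLU networks of width $O(N)$ and depth $O(L)$ with bounded weights. Fixing the depth and rounding the weights gives \eqref{eq:sharp} for the ReLU with $k=0$ and $p=\infty$, so that case is not new. To our knowledge, \eqref{eq:sharp} has not been shown before for derivative norms or for the full range of $p$ and $q$, and the statement for two hidden layers is new even if $k=0$ and $p=\infty$. Unlike \cite{Nagler}, we allow weights of size polynomial in $1/\eps$ and do not study fully connected networks.

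Several of our tools are borrowed. The multilevel quantization is in the tradition of Birman and Solomyak \cite{BS}, and its use with $\ell^1$ bounds on integer vectors follows \cite{Siegel}. B-spline expansions were applied to networks in \cite{Suzuki}. The identity $t_+^r=t^r\mathbf 1_{t>0}$ is exploited in \cite{YH}, and monomials are obtained from finite differences in \cite{GR}, among others. Collecting equal short row segments of a matrix into rank-one pieces is Lupanov's method \cite{Lup}; see \cite{KPSS} for its history and for hypergraph and density-dependent forms. Circuit complexity questions of this kind for real functions were studied by Gashkov \cite{Gash}. The observation that joins these tools is that a product of univariate splines costs only the \emph{sum} of their numbers of knots, and needs only two hidden layers.

\subsubsection*{Outline}

Section~\ref{sec:term} fixes the setting. Section~\ref{sec:lower} recalls the entropy bound and proves the lower bounds on the depth. Section~\ref{sec:upper} states the two ingredients of the construction and deduces the main results. The first ingredient is proved in Appendices~\ref{app:not}--\ref{app:emul} and the second in Appendix~\ref{app:compress}. Appendix~\ref{app:act} checks the hypotheses for concrete activation functions.

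\section{Networks, Encodability and Function Spaces: Terminology}\label{sec:term}

We use the conventions of \cite{PV,GR}.
\begin{itemize}
\item A \emph{network} $\Phi$ with $L$ layers is a list of affine maps $T_l(x)=A_lx+b_l$, $l=1,\dots,L$. Its \emph{realization} is $\act\Phi=T_L\circ\varrho\circ\dots\circ\varrho\circ T_1$, with $\varrho$ applied to each coordinate. Thus $\Phi$ has $L-1$ hidden layers. Its \emph{width} is the largest dimension of a hidden layer.
\item The \emph{weights} are the entries of all $A_l$ and $b_l$, and $M(\Phi)$ counts the nonzero ones.
\item An \emph{architecture} prescribes the dimensions of the layers and a set of \emph{free} weights. The remaining weights are zero.
\end{itemize}

\subsubsection*{Encodability}

A \emph{coding scheme} $\mathcal B$ is a sequence of maps $B_l:\{0,1\}^l\to\R$, $l\in\N$. A network is \emph{$(\mathcal B,l)$-encodable} if its nonzero weights lie in the range of $B_l$. The scheme must not depend on the target function or on the accuracy.

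\subsubsection*{Standing Assumptions}

Let $d\in\N$, $\Omega=(0,1)^d$, $k\in\N_0$ and $p,p',q,q'\in[1,\infty]$.
\begin{itemize}
\item The target space $\CC$ is $W^{n,p}(\Omega)$ with $n\in\N$, or $B^n_{p,p'}(\Omega)$ with $n>0$.
\item The error space $\DD$ is $W^{k,q}(\Omega)$, in which case we put $s=k$, or $B^s_{q,q'}(\Omega)=(L^q(\Omega),W^{k,q}(\Omega))_{s/k,q'}$ with $0<s<k$.
\item The activation function $\varrho$ is Borel measurable and locally bounded. If $k\geq1$, it is continuous and belongs to $W^{k,\infty}_{\mathrm{loc}}(\R)$.
\end{itemize}
All realizations then lie in $W^{k,\infty}(\Omega)\hookrightarrow\DD$. Writing $t_+=\max\{t,0\}$, we assume
\begin{equation}\label{eq:compact}
 \alpha:=n-s>d\,(1/p-1/q)_+\qquad\text{and put}\qquad\gamma:=d/\alpha.
\end{equation}
Constants $c,C>0$ may change from line to line. They may depend on $\CC$, $\DD$, $k$, $\varrho$ and on parameters that have been fixed, but never on the target function or the accuracy.

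\section{Lower Bounds on the Number of Weights and Layers}\label{sec:lower}

The following bound is due to G\"uhring and Raslan \cite[Theorem~3.5, Corollary~3.8]{GR}, who build on \cite{PV}.

\begin{theorem}\label{thm:lower}
For every $C_0>0$ there is $c>0$ such that the following holds for every coding scheme $\mathcal B$ and all small $\eps$. If each $f$ with $\|f\|_\CC\leq1$ is within $\eps$ in $\DD$ of a $(\mathcal B,\lceil C_0\log_2(1/\eps)\rceil)$-encodable network with at most $M$ nonzero weights, then $M\geq c\eps^{-\gamma}/\log_2(1/\eps)$.
\end{theorem}

\begin{proof}
At least $2^{c\eps^{-\gamma}}$ balls of radius $\eps$ in $\DD$ are needed to cover the unit ball of $\CC$. This follows from the entropy numbers of Besov embeddings \cite[Sections~3.3, 3.5]{ET}, because $B^n_{\infty,1}\hookrightarrow\CC$ and $\DD\hookrightarrow B^s_{1,\infty}$. By \cite[Lemma~3.3]{GR}, the networks in question have at most $2^{CM(\log_2(1/\eps)+\log_2M)}$ realizations. Comparing the two numbers gives the claim.
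\end{proof}

Next we show that a single hidden layer cannot always reach the exponent $\gamma$. The proof uses the classical fact that a ridge function is annihilated by differences along its level sets.

\begin{proposition}\label{prop:shallow}
Let $d\geq2$, $\CC=W^{n,p}(\Omega)$, $\DD=W^{k,2}(\Omega)$ and $\Delta=n-k-d/p+d/2$. For every $M\in\N$ there is $f$ with $\|f\|_\CC\leq1$ such that
\[
 \|f-\act\Phi\|_\DD\geq cM^{-2\Delta}
\]
for all networks $\Phi$ with at most two layers and at most $M$ nonzero real weights.
\end{proposition}

\begin{proof}
Put $h=1/(64M^2)$ and $\tau=1/(8M)$. Fix a smooth $\phi\neq0$ supported in the Euclidean unit ball, and let $x_0$ be the center of $\Omega$. For small $c$, the function $f=ch^{n-d/p}\phi((\cdot-x_0)/h)$ satisfies $\|f\|_\CC\leq1$, and $g=\partial_1^kf$ satisfies $\|g\|_2=c'h^\Delta$ with $c'>0$.

The function $G=\partial_1^k\act\Phi$ is a sum of $M$ locally bounded functions, the $i$-th of which is invariant under translations along some unit vector $v_i$. Define
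\[
 E_iu(x)=\int_{-1}^1u(x+\tau tv_i)(1-|t|)\,dt,\qquad w=\prod_{i=1}^M(I-E_i)\,g.
\]
The $E_i$ are Fourier multipliers with symbols in $[0,1]$. Hence they commute, they are symmetric, and $\|w\|_2\leq\|g\|_2$. The support of $w$ is within distance $h+M\tau<1/2$ of $x_0$. Since $I-E_i$ annihilates the $i$-th summand of $G$, we have $\langle G,w\rangle=0$.

The supports of $g$ and $g(\cdot+\tau tv_i)$ are disjoint if $|\tau t|>2h$, so $\langle g,E_ig\rangle\leq(4h/\tau)\|g\|_2^2$. Applying $\prod_i(1-a_i)\geq1-\sum_ia_i$ to the symbols yields
\[
 \langle g,w\rangle\geq(1-4hM/\tau)\|g\|_2^2=\tfrac12\|g\|_2^2.
\]
Therefore $\|g-G\|_{L^2(\Omega)}\geq\langle g,w\rangle/\|w\|_2\geq\frac12c'h^\Delta$.
\end{proof}

Take $n=k+1$ and let $p$ decrease to $2d/(d+2)$. Then \eqref{eq:compact} holds and $\gamma=d$, while $\Delta$ tends to zero. One hidden layer needs $c\eps^{-1/(2\Delta)}$ weights, and this exponent eventually exceeds $\gamma$.

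\begin{remark}[Logarithmic Depth]\label{rem:log}
For $\varrho(t)=t^2$, all realizations with at most $L$ layers lie in one space of polynomials of dimension at most $2^{Ld}$. A fixed ball in this space is covered by $(C/\eps)^{2^{Ld}}$ balls of radius $\eps$. By the covering bound used for Theorem~\ref{thm:lower}, accuracy $\eps$ forces $2^{Ld}\log_2(C/\eps)\geq c\eps^{-\gamma}$. Thus $L\geq c\log_2(1/\eps)$ for small $\eps$.
\end{remark}

\section{Matching Upper Bounds For General Activation Functions}\label{sec:upper}

We first measure the cost of turning certain spline expressions into networks. We then approximate the target function by expressions of low cost. Only the first step involves the activation function.

\subsection{Ingredient I: Emulation of Splines}

Let $\hs$ denote the indicator function of $(0,\infty)$.

\begin{definition}\label{def:types}
A \emph{step} of $\varrho$ is a finite sum $\sigma(t)=c_0+\sum_ic_i\varrho(a_it+b_i)$ such that $\sigma\in W^{k,\infty}(\R)$ and, for some $D\in(0,1]$,
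\[
 |\sigma(t)-\hs(t)|\leq C|t|^{-D}\qquad\text{for }|t|\geq1.
\]
The step is \emph{regular} if also $|\sigma^{(i)}(t)|\leq C|t|^{-i-D}$ for $1\leq i\leq k$ and almost all $|t|\geq1$. We call $\varrho$ \emph{curved} if it is $C^3$ and not affine on some open interval. We say that $\varrho$ is of
\begin{itemize}
\item \emph{type I} if it has a regular step, and is $C^\infty$ and not a polynomial on some open interval;
\item \emph{type II} if it has a step and is curved;
\item \emph{type III} if it is affine on $[t_0-h,t_0]$ and on $[t_0,t_0+h]$ with different slopes, for some $t_0$ and $h>0$;
\item \emph{type IV} if it is curved.
\end{itemize}
\end{definition}

Type II contains the activation functions of \cite[Theorem~4.9]{GR}, see Appendix~\ref{app:act}. Type III forces $k\leq1$. Every continuous non-affine function that is $C^3$ outside a locally finite set is of type III or IV.

\begin{definition}\label{def:chain}
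Fix a degree $r\in\N$. A \emph{spline sum} with $e$ factors and \emph{rank} $T$ is an expression
\begin{equation}\label{eq:splinesum}
 F(x)=\sum_{t=1}^T\ \prod_{i=1}^e\ \sum_{\xi\in X_{t,i}}a_{t,i,\xi}\,(x_{\iota(t,i)}-\xi)_+^r
\end{equation}
with finite nonempty knot sets $X_{t,i}\subset\R$. Zero coefficients are allowed.
\begin{itemize}
\item Its \emph{length} is $\len(F)=\sum_{t,i}|X_{t,i}|$.
\item Its \emph{variety} $\var(F)$ is $T$ plus the number of distinct pairs $(\iota(t,i),\xi)$ that occur.
\item Its \emph{shape} is the array of the pairs $(\iota(t,i),|X_{t,i}|)$, together with the number of variables.
\item It has \emph{height} $Q\in\N$ if $\len(F)\leq Q$ and all knots and coefficients lie in $Q^{-1}\Z\cap[-Q,Q]$.
\end{itemize}
A \emph{chain} with $\nu\leq4$ stages is a composition $G=F_\nu\circ\dots\circ F_1$ on $\R^d$, where $F_\nu$ is a spline sum and each component of $F_1,\dots,F_{\nu-1}$ is a spline sum with one factor. The ranks of these components, and all numbers of variables and of factors, must be at most $3r+d+3$. Length and variety of $G$ are summed over its spline sums, and its shape is the list of their shapes. It has height $Q$ if all of them do.
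\end{definition}

\begin{proposition}\label{prop:emul}
Let $\varrho$ be of one of the types I--IV, let $r$ be sufficiently large in terms of $\varrho$ and $k$, and let $\kappa>0$. There are $C>0$ and sets $W_Q\subset[-Q^C,Q^C]$ with $|W_Q|\leq Q^C$ such that the following holds for all $Q\geq2$. For every chain $G$ of height $Q$ with $\nu$ stages, there is a network $\Phi$ with weights in $W_Q$ and zero output bias such that $\|\act\Phi-G\|_{W^{k,\infty}(\Omega)}\leq1/Q$ and
\begin{enumerate}[(i)]
\item $M(\Phi)\leq C(\len(G)+Q^\kappa\var(G))$;
\item $\Phi$ has $2\nu+1$ layers for type I, at most $C$ for types II and III, and at most $C\log_2Q$ for type IV;
\item for types I and II, $\Phi$ belongs to an architecture with at most $C\len(G)$ free weights that depends only on $Q$ and the shape of $G$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:emul}.

\subsection{Ingredient II: Compression of Spline Expansions}

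\begin{proposition}\label{prop:compress}
Let $r>\max\{n,k\}$. There are $C,\omega,J_0>0$ and, for every integer $J\geq J_0$, an integer $Q_J\in[2^{\alpha J},2^{CJ}]$ with the following property. Put $H=2^{Jd}$. For every $f$ with $\|f\|_\CC\leq1$ there is $f_J$ with $\|f-f_J\|_\DD\leq C2^{-\alpha J}$ which, on $\Omega$, can be written in both of the following forms:
\begin{enumerate}[(i)]
\item as a chain of height $Q_J$, length at most $CH/J$ and variety at most $CH^{1-\omega}$, with one stage if $d\geq2$ and two stages if $d=1$;
\item as a sum of at most $CJ$ chains of height $Q_J$ and total length at most $CH/J$, whose number and shapes do not depend on $f$, each with at most three stages if $d\geq2$ and at most four if $d=1$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:compress}.

\subsection{Main Results From Ingredients I \& II}

\begin{overview}
\textbf{Step 1:} We expand $f$ in dyadic B-splines and round the coefficients. At the critical level $J$, this leaves about $H$ integers of bounded average size. Spending one weight on each of them would only give $\eps^{-\gamma}$ weights.

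\textbf{Step 2:} We cut the rows of the coefficient array into words whose length is a small multiple of $J$. There are $O(H/J)$ occurrences of words, but only a small power of $H$ different words. Within a two-dimensional slice, all rows that carry the same word at the same place form one rank-one matrix, that is, one product of univariate splines. Each occurrence adds only $O(1)$ knots to this product.

\textbf{Step 3:} We replace $(x-\xi)_+^r$ by $(x-\xi)^r\sigma(\lambda(x-\xi))$. The factor $(x-\xi)^r$ suppresses the large derivatives of the step, so no accuracy is lost as $\lambda$ grows. After expanding this factor, a spline with any number of knots becomes a \emph{fixed} polynomial in $x$ and in $r+1$ linear combinations of steps. For type I, the first hidden layer computes the steps and the second evaluates the product of these polynomials.
\end{overview}

\begin{theorem}\label{thm:main}
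Suppose that
\begin{itemize}
\item $\CC$, $\DD$ and $\varrho$ satisfy the standing assumptions, including \eqref{eq:compact};
\item $\varrho$ is of one of the types I--IV.
\end{itemize}
Then there are constants $C,C_0$ and a coding scheme $\mathcal B$ with the following property. For every $\eps\in(0,1/2)$ and every $f$ with $\|f\|_\CC\leq1$, some $(\mathcal B,\lceil C_0\log_2(1/\eps)\rceil)$-encodable network $\Phi_{\eps,f}$ satisfies
\[
 \|f-\act{\Phi_{\eps,f}}\|_\DD\leq\eps\qquad\text{and}\qquad M(\Phi_{\eps,f})\leq C\,\frac{\eps^{-d/(n-s)}}{\log_2(1/\eps)}.
\]
Its weights have absolute value at most $\eps^{-C}$, and its number of layers is at most
\[
 \begin{cases}
 3&\text{for type I and }d\geq2,\\
 5&\text{for type I and }d=1,\\
 C&\text{for types II and III},\\
 C\log_2(1/\eps)&\text{for type IV}.
 \end{cases}
\]
\end{theorem}

\begin{proof}
Fix $r$ large enough for Propositions~\ref{prop:emul} and~\ref{prop:compress}. Choose $\kappa>0$ such that $Q_J^\kappa\leq H^{\omega/2}$ for all $J\geq J_0$. Apply Proposition~\ref{prop:emul} to the chain of Proposition~\ref{prop:compress}(i). Since $W^{k,\infty}(\Omega)\hookrightarrow\DD$, we obtain a network with weights in $W_{Q_J}$ and
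\[
 \|f-\act\Phi\|_\DD\leq C_12^{-\alpha J},\qquad M(\Phi)\leq C(H/J+H^{1-\omega/2})\leq CH/J.
\]
Take the least integer $J\geq J_0$ with $C_12^{-\alpha J}\leq\eps$. Then $J\asymp\log_2(1/\eps)$ and $H\leq C\eps^{-\gamma}$, which gives all the stated bounds.

To define $\mathcal B$, list the elements of the sets $W_{Q_J}$, in order of increasing $J$, as one sequence $w_0,w_1,\dots$. Let $B_l$ map the binary expansion of $i<2^l$ to $w_i$. This scheme depends neither on $f$ nor on $\eps$. The elements of $W_{Q_J}$ are among the first $2^{CJ}$ terms, so they lie in the range of $B_l$ for every $l\geq CJ$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For types I and II, the networks of Theorem~\ref{thm:main} can be taken from one architecture that depends on $\eps$ but not on $f$ and has at most $C\eps^{-d/(n-s)}/\log_2(1/\eps)$ free weights. The bounds on the number of layers then become $7$ for type I and $d\geq2$, $9$ for type I and $d=1$, and $C$ for type II.
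\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:emul} with $Q=Q_J^2$ to each chain of Proposition~\ref{prop:compress}(ii). Bring the resulting networks to the depth of the deepest one by appending identity networks, as described after Lemma~\ref{lem:mono}, with an additional error of at most $1/Q$ each. This multiplies the number of free weights by at most a constant. The weights still lie in a set independent of $f$ whose cardinality and elements are bounded by $2^{CJ}$. Now run the networks in parallel and add their outputs. As the output biases vanish, no new weights arise. The total error is at most $C2^{-\alpha J}+CJ/Q_J^2\leq C2^{-\alpha J}$, and we conclude as before.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|c|c|}
\hline
\textbf{Activation function}&\textbf{Orders $k$}&\textbf{Weights in \cite{GR}}&\textbf{Type}&\textbf{Layers}\\\hline
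sigmoid, tanh&all&$\eps^{-\gamma}$, with loss $\mu$ if $k\geq1$&I&3\\\hline
softplus, swish&all&$\eps^{-\gamma}$, with loss $\mu$ if $k\geq2$&I&3\\\hline
$\mathrm{ELU}_a$&$\leq1$ ($\leq2$ if $a=1$)&$\eps^{-\gamma}$, with loss $\mu$ if $k=2$&I&3\\\hline
arctan, inverse square root unit&all&$\eps^{-\gamma}$, only $k=0$&I&3\\\hline
softsign&$\leq2$&$\eps^{-\gamma}$, only $k=0$&I&3\\\hline
inverse square root linear unit&$\leq3$&$\eps^{-\gamma}$, only $k\leq1$&I&3\\\hline
$t_+^a$, $a=2,3,\dots$&$\leq a$&$\eps^{-\gamma}$&II&$C$\\\hline
(leaky) ReLU&$\leq1$&$\eps^{-\gamma}\log(1/\eps)$&III&$C$\\\hline
$\sin t$, $e^t$, $t^2$&all&not covered&IV&$C\log(1/\eps)$\\\hline
\end{tabular}
\caption{Comparison for Sobolev spaces with $p=q$ and $d\geq2$. In every row and for all listed $k$, Theorem~\ref{thm:main} gives $C\eps^{-\gamma}/\log_2(1/\eps)$ weights with the number of layers shown.}\label{tab}
\end{table}

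\begin{remark}[Sharpness]
By Theorem~\ref{thm:lower}, the number of weights in both theorems is optimal up to a constant factor, for every coding scheme and every depth. By Proposition~\ref{prop:shallow} and Remark~\ref{rem:log}, Theorem~\ref{thm:main} becomes false if the depth $3$ is replaced by $2$, or the depth $C\log_2(1/\eps)$ by $o(\log(1/\eps))$. We do not claim that the other depths are minimal.
\end{remark}

\begin{remark}[Binary Fractions]
Suppose in addition that $\varrho\in C^{k+1}(\R)$ is of type I or II and that $\varrho,\dots,\varrho^{(k+1)}$ grow at most polynomially. By the chain rule and the bounded depth, the map from the weights to the realization in $C^k(\overline\Omega)$ has Lipschitz constant at most $\eps^{-C}$ within distance one of our networks. Their nonzero weights can therefore be rounded to binary fractions with $O(\log(1/\eps))$ digits, and no special coding scheme is needed.
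\end{remark}

\appendix

\section{Notation and a Composition Estimate}\label{app:not}

For an open box $U$, we write $\|u\|_{k,U}$ for the $W^{k,\infty}(U)$ norm, maximized over components. For $k\geq1$ we use continuous representatives, and for $k=0$ we use the supremum over all points of $U$.

\begin{lemma}\label{lem:comp}
Let $U,V$ be open boxes, and let $u,\tilde u$ map $U$ into a compact subset of $V$. Suppose that, for some $\Gamma\geq1$, their derivatives of order $i$ are bounded by $\Gamma^i$ for $1\leq i\leq k$. Then, with $C$ depending only on $k$ and the dimensions,
\begin{enumerate}[(i)]
\item the derivatives of $g\circ u$ of order $i\leq k$ are bounded by $C\|g\|_{k,V}\Gamma^i$;
\item $\|\tilde g\circ\tilde u-g\circ u\|_{k,U}\leq C\Gamma^k\big(\|\tilde g-g\|_{k,V}+\|g\|_{k+1,V}\|\tilde u-u\|_{k,U}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ both claims are immediate, so let $k\geq1$. For smooth functions, (i) follows from the Fa\`a di Bruno formula, since the orders of the derivatives of $u$ in each term add up to $i$. In general, mollify $g$ and $u$. This does not increase the bounds and the compositions converge locally uniformly, so the estimate passes to the weak derivatives.

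For (ii), apply (i) to $(\tilde g-g)\circ\tilde u$. If $g$ is smooth, the remaining term is
\[
 g\circ\tilde u-g\circ u=\int_0^1\nabla g\big(u+t(\tilde u-u)\big)\cdot(\tilde u-u)\,dt,
\]
which is estimated by (i) and the Leibniz rule. Mollifying $g$ gives the general case.
\end{proof}

\section{Elementary Networks}\label{app:blocks}

Networks of equal depth can be run in parallel, which adds their widths. Two networks are composed by merging the last affine map of the inner one with the first affine map of the outer one, which adds their numbers of hidden layers. \emph{We give all elementary networks zero output bias.} This is possible because an output bias can be replaced by one more neuron in the last hidden layer, with a constant value $\varrho(t^*)\neq0$.

For $\lambda\geq2$, a \emph{$\lambda$-network} for $g:\R^m\to\R$ is a network $\Phi$ with weights bounded by $\lambda^C$ and
\[
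 \|\act\Phi-g\|_{k,(-\lambda,\lambda)^m}\leq1/\lambda,
\]
where $C$ does not depend on $\lambda$. We call $g$ \emph{cheap} if for all $\lambda\geq2$ it has $\lambda$-networks
\begin{itemize}
\item of bounded depth and bounded width, for types I and II;
\item of bounded depth and width at most $C\lambda^\kappa$, for type III, where $\kappa>0$ is arbitrary and all constants may depend on $\kappa$;
\item of depth at most $C\log_2\lambda$ and bounded width, for type IV.
\end{itemize}

The first lemma is the usual finite difference construction, cf.\ \cite[Proposition~4.7]{GR}, with the dependence on the domain made explicit.

\begin{lemma}\label{lem:mono}
The following functions have $\lambda$-networks with two layers and bounded width: the identity, for all types; the square, if $\varrho$ is curved; and every polynomial on $\R^m$, for type I.
\end{lemma}

\begin{proof}
Let $i\geq1$. Suppose that $\varrho$ is $C^{i+1}$ near $t_i$ and $\varrho^{(i)}(t_i)\neq0$. The derivatives of
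\[
 \varphi(t)=\frac1{\varrho^{(i)}(t_i)}\sum_{l=0}^i(-1)^{i-l}\binom il\varrho(t_i+lt)-t^i
\]
of order at most $i$ vanish at zero. Hence $|\varphi^{(l)}(t)|\leq C|t|^{(i+1-l)_+}$ near zero for $0\leq l\leq k$. For $h\leq c/\lambda$ it follows that $\|h^{-i}\varphi(h\,\cdot)\|_{k,(-\lambda,\lambda)}\leq Ch\lambda^{i+1}$. With $h=c\lambda^{-i-2}$, the function $t^i+h^{-i}\varphi(ht)$ is thus realized by a two-layer $\lambda$-network for $t^i$.

A suitable $t_1$ exists for every type, and a suitable $t_2$ exists if $\varrho$ is curved. For type I, a suitable $t_i$ exists for every $i$. Finally, every polynomial is a linear combination of powers of affine functions.
\end{proof}

If $\|u\|_{k,U}\leq\Gamma$ with $1\leq\Gamma<\lambda$, then applying an identity $\lambda$-network changes $u$ by at most $C\Gamma^k/\lambda$, by Lemma~\ref{lem:comp}(i). Under repeated application these errors add up. We can therefore \emph{pad} a network by $l$ layers of bounded width, with an error of at most $\eta\in(0,1)$ and with new weights that are polynomial in $\Gamma$, $l$, $1/\eta$ and the old weights.

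Together with Lemma~\ref{lem:comp}(ii), this gives a closure property. If $g,u_1,\dots,u_m$ are cheap and their derivatives up to order $k+1$ grow at most polynomially, then $g(u_1,\dots,u_m)$ is cheap. Indeed, it suffices to pad and compose $\lambda^C$-networks for these functions.

\begin{lemma}\label{lem:poly}
For all four types, every polynomial is cheap.
\end{lemma}

\begin{proof}
Polynomials are built from affine functions and squares, so only the square for type III remains to be treated. Recall that $k\leq1$ in this case. Let $a_\pm$ be the two slopes at $t_0$, and let $t_1$ be an interior point of an affine piece with nonzero slope. For $|ht|\leq c$ and $h>0$,
\[
 t=\frac{\varrho(t_1+ht)-\varrho(t_1)}{h\varrho'(t_1)},\qquad
 |t|=\frac{\varrho(t_0+ht)+\varrho(t_0-ht)-2\varrho(t_0)}{h(a_+-a_-)}.
\]
A ReLU neuron with polynomially bounded input can thus be replaced exactly by boundedly many $\varrho$-neurons with polynomially bounded weights. So we may assume that $\varrho$ is the ReLU.

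Let $h_i$ be the $i$-fold iterate of $\min\{2t,2-2t\}$ on $[0,1]$. Then $g_N(t)=t-\sum_{i=1}^N4^{-i}h_i(t)$ is the piecewise linear interpolant of $t^2$ with mesh $2^{-N}$ \cite[proof of Proposition~2]{Yar}. In particular, $\|g_N-t^2\|_{1,(0,1)}\leq2^{-N}$. The map
\[
 (u,v)\mapsto\Big(h_N(u),\ v-4^{-lN}\sum_{i=1}^N4^{-i}h_i(u)\Big)
\]
sends $(h_{lN},g_{lN})$ to $(h_{(l+1)N},g_{(l+1)N})$. On $[0,1]^2$ it is a two-layer ReLU network whose width and weights are $O(2^N)$. With $N=\lceil\kappa\log_2\lambda\rceil$ and $l=\lceil3/\kappa\rceil$, the function $\lambda^2g_{lN}(|t|/\lambda)$ gives the required network.
\end{proof}

\begin{lemma}\label{lem:trunc}
For all four types, $t_+^r$ is cheap for every integer $r\geq r_0(\varrho,k)$, where $r_0\geq k+1$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (A rough step):} We construct realizations $\sigma_\lambda$, with weights bounded by $\lambda^C$ and with the depth and width allowed for cheap functions, such that
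\begin{equation}\label{eq:rough}
 |\sigma_\lambda(t)-\hs(t)|\leq C\min\{1,|\lambda t|^{-D}\}\quad\text{for }|t|<1,\qquad\|\sigma_\lambda\|_{k,(-1,1)}\leq C\lambda^E.
\end{equation}
Here $D\in(0,1]$ and $E$ depend only on $\varrho$ and $k$. For types I and II, take $\sigma(\lambda t)$. For type III, take $(\lambda t)_+-(\lambda t-1)_+$.

For type IV we use the Newton--Schulz iteration for the sign function. The odd polynomial $g(t)=(3t-t^3)/2$ maps $[0,1]$ to itself, and there
\[
 1-g(t)=(1-t)^2(1+t/2)\leq(1-t)^{3/2}.
\]
For $N=\lceil\log_{3/2}\lambda\rceil$, its $N$-fold iterate therefore satisfies $0\leq1-g^{\circ N}(t)\leq(1-t)^\lambda\leq1/(\lambda t)$ on $(0,1]$. By Lemma~\ref{lem:poly} there is a realization $\tilde g$ with $\|\tilde g-g\|_{k,(-2,2)}\leq5^{-N}/\lambda$ and weights bounded by $\lambda^C$. It has bounded depth and width, since it is assembled from boundedly many networks of Lemma~\ref{lem:mono}. As $|g'|\leq5$ on $(-2,2)$, induction gives
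\[
 |\tilde g^{\circ i}-g^{\circ i}|\leq(1+5+\dots+5^{i-1})5^{-N}/\lambda\leq1/\lambda\qquad\text{on }(-1,1),\quad i\leq N.
\]
In particular, all iterates stay in $[-3/2,3/2]$. Since $\|\tilde g\|_{k,(-2,2)}\leq7$, each iteration multiplies the number $\Gamma$ in Lemma~\ref{lem:comp}(i) by at most a constant depending on $k$. Hence $\|\tilde g^{\circ N}\|_{k,(-1,1)}\leq C^{N}\leq C\lambda^E$, and $\sigma_\lambda=(1+\tilde g^{\circ N})/2$ satisfies \eqref{eq:rough}.

\textbf{Step 2 (Flattening):} Choose $R\in\N$ with $DR\geq Ek+1$, and put $r_0=R+k$. Let $\pi$ be the polynomial with $\pi(0)=0$, $\pi(1)=1$ and $\pi'(u)=c\,u^{r_0}(1-u)^{r_0}$. Then $\pi(\sigma_\lambda)-\hs$ and $\pi^{(i)}(\sigma_\lambda)$, $1\leq i\leq k$, are all bounded by $C|\sigma_\lambda-\hs|^R$. The chain rule and \eqref{eq:rough} give, almost everywhere on either side of zero,
\[
 |(\pi\circ\sigma_\lambda-\hs)^{(i)}(t)|\leq C\lambda^{Ek}|\lambda t|^{-DR}\leq C\lambda^{-1}|t|^{-R},\qquad0\leq i\leq k.
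\]
Let $r\geq r_0$. Both $t^r\pi(\sigma_\lambda(t))$ and $t_+^r$ belong to $W^{k,\infty}(-1,1)$, so the Leibniz rule shows that their distance in this space is at most $C/\lambda$.

Carry $t$ alongside $\sigma_\lambda$ by padding, and apply a $\lambda^C$-network for the polynomial $(t,u)\mapsto t^r\pi(u)$. By Lemma~\ref{lem:comp}, the result is within $C/\lambda$ of $t_+^r$ on $(-1,1)$. To pass to $(-\lambda,\lambda)$, use $t_+^r=\lambda^r(t/\lambda)_+^r$ and run the construction with a sufficiently large fixed power of $\lambda$.
\end{proof}

\section{Proof of Proposition~\ref{prop:emul}}\label{app:emul}

We first treat a single spline sum \eqref{eq:splinesum} of height $Q$ in $m$ variables. We obtain the assertions for $\nu=1$ on the larger domain $U=(-Q,Q)^m$. In addition, the last hidden layer will have at most $CT$ neurons, and the depth will depend on $F$ only through $Q$ and $e$.

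\medskip\noindent\textbf{Step 1 (One spline sum, type I):} For a regular step, $|(\sigma-\hs)^{(i)}(t)|\leq C|t|^{-i-D}$ holds on both half-lines for $0\leq i\leq k$. For $|t|<1$ this is just boundedness. A derivative of order $l\leq k$ of $t^r(\sigma-\hs)(\lambda t)$ is a linear combination of the functions $t^{r-l+i}\lambda^i(\sigma-\hs)^{(i)}(\lambda t)$ with $i\leq l$. Each of them is bounded by $C|t|^{r-l-D}\lambda^{-D}$. Since $r\geq k+1$, we obtain
\[
 \|t^r\sigma(\lambda t)-t_+^r\|_{k,(-2Q,2Q)}\leq CQ^r\lambda^{-D}.
\]
Let $F_\lambda$ arise from $F$ by making this replacement in every truncated power. By the Leibniz rule, $\|F_\lambda-F\|_{k,U}\leq Q^C\lambda^{-D}$. We fix a power $\lambda$ of $Q$ for which this is at most $1/(2Q)$.

Consider one term of $F_\lambda$ and drop the index $t$. By the binomial theorem, it equals
\[
 \prod_{i=1}^e\sum_{l=0}^ru_i^l\,v_{i,l},\qquad u_i=x_{\iota(i)},\qquad
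 v_{i,l}=\sum_{\xi\in X_i}a_{i,\xi}\binom rl(-\xi)^{r-l}\sigma\big(\lambda(x_{\iota(i)}-\xi)\big).
\]
This is a polynomial $\Pi$ in the $e(r+2)$ functions $u_i,v_{i,l}$, and $\Pi$ depends only on $e$ and $r$. These functions have norm at most $Q^C$ on $U$. One hidden layer with $C\sum_i|X_i|$ neurons, each reading at most one coordinate, yields the $v_{i,l}$ exactly and the $u_i$ through identity $\lambda'$-networks. Compose it with the two-layer $\lambda'$-network for $\Pi$ from Lemma~\ref{lem:mono}. If $\lambda'$ is a sufficiently large fixed power of $Q$, the error is at most $1/(2Q^2)$ by Lemma~\ref{lem:comp}.

The second hidden layer has boundedly many neurons, so the term costs $C\sum_i|X_i|$ weights, in positions determined by the shape. Adding the $T\leq Q$ terms gives a network with three layers, at most $C\len(F)$ free weights and error at most $1/Q$.

For fixed $Q$, the networks for $\sigma$, the identity and $\Pi$ are fixed, and they have zero output bias. Every weight is therefore one of boundedly many fixed functions of a single pair $(a_{i,\xi},\xi)$. There are at most $(2Q^2+1)^2$ such pairs, and all weights are bounded by $Q^C$. This defines $W_Q$.

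\medskip\noindent\textbf{Step 2 (One spline sum, types II--IV):} By Lemmas~\ref{lem:poly} and~\ref{lem:trunc}, there are $\lambda$-networks $\Phi_+$ for $t_+^r$ and $\Phi_\times$ for the product of $e$ numbers. After composing with identity networks on both sides, we may assume that their first and last hidden layers have bounded size. Apply $\Phi_+$ to each $x_{\iota(t,i)}-\xi$, form the inner sums of \eqref{eq:splinesum}, apply one copy of $\Phi_\times$ for each $t$, and add. By Lemma~\ref{lem:comp}, the error on $U$ is at most $1/Q$ for $\lambda=Q^{C'}$, where $C'$ does not depend on $\kappa$. We can thus arrange that $\Phi_+$ and $\Phi_\times$ have at most $CQ^\kappa$ neurons and weights. For type II they have bounded size.

The layer that forms the inner sums has at most $C\len(F)$ nonzero weights, because the adjacent hidden layers of each copy have bounded size. For types III and IV, we use only one copy of $\Phi_+$ for each distinct pair $(\iota(t,i),\xi)$. There are then $\var(F)$ copies of $\Phi_+$ and $\Phi_\times$ in total, which gives (i). For type II, we use a separate copy for every occurrence of a knot, which gives (i) and (iii). Every weight is determined by at most two weights of $\Phi_+$ and $\Phi_\times$ together with at most one knot or coefficient. So again the weights lie in a set $W_Q$ as required.

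\medskip\noindent\textbf{Step 3 (Chains):} A spline sum of height $Q$ also has height $Q'=Q^{C'}$ for every $C'\in\N$. It satisfies $\|F\|_{k+1,(-R,R)^m}\leq(QR)^C$ for $R\geq1$. Apply Step 1 or 2 with $Q'$ to every spline sum in $G$, run the components of each stage in parallel, and compose the stages. By Lemma~\ref{lem:comp} and induction over the at most four stages, the partial compositions have norm at most $Q^C$ on $\Omega$ and are approximated within $Q^C/Q'$. Here $C$ is independent of $\kappa$ and of $C'$, once $C'$ is large. So a fixed $C'$ gives the error $1/Q$, and we use Step 2 with $\kappa/C'$ in place of $\kappa$.

The inner stages have boundedly many components of bounded rank, so their last hidden layers have bounded size. Composition therefore multiplies the number of nonzero or free weights by at most a constant. It leaves the biases unchanged, and each new weight is a sum of boundedly many products of two old ones. Enlarging $W_Q$ accordingly completes the proof. \qed

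\section{Proof of Proposition~\ref{prop:compress}}\label{app:compress}

We use the cardinal B-spline
\[
 \psi(t)=\frac1{r!}\sum_{i=0}^{r+1}(-1)^i\binom{r+1}i(t-i)_+^r.
\]
It is supported in $[0,r+1]$ and satisfies
\begin{equation}\label{eq:repro}
 \sum_{i\in\Z}\psi(t-i)=1,\qquad\sum_{i\in\Z}\Big(i+\frac{r+1}2\Big)\psi(t-i)=t.
\end{equation}
After a dyadic dilation, \eqref{eq:repro} writes $1$ and $t$ on any interval $[-2^h,2^h]$ as splines with boundedly many knots.

\subsection{Quantization}

Let $\Lambda_j=\{-r,\dots,2^j-1\}^d$ and $\psi_{j,m}(x)=\prod_i\psi(2^jx_i-m_i)$. We have $\CC\hookrightarrow B^n_{p,\infty}(\Omega)$. If $p>q$, we replace $p$ by $q$, so that $p\leq q$ from now on. Since $r>n$, the B-spline characterization of Besov spaces by DeVore and Popov \cite[Section~5]{DP} provides an expansion
\begin{equation}\label{eq:DP}
 f=\sum_{j\geq0}\sum_{m\in\Lambda_j}c_{j,m}\psi_{j,m}\quad\text{in }L^p(\Omega),\qquad\|c_j\|_p\leq C2^{-j(n-d/p)}.
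\end{equation}
Moreover, for all coefficients $a_m$,
\begin{equation}\label{eq:level}
 \Big\|\sum_{m\in\Lambda_j}a_m\psi_{j,m}\Big\|_\DD\leq C2^{j(s-d/q)}\|a\|_q.
\end{equation}
For $L^q$ and $W^{k,q}$ this follows from the bounded overlap of the supports. For Besov spaces it then follows from $\|g\|_\DD\leq C\|g\|_{L^q}^{1-s/k}\|g\|_{W^{k,q}}^{s/k}$.

\begin{lemma}\label{lem:quant}
There are $\beta>0$ and $A\in\N$ with the following property. For every $J\in\N$ there are powers of two $\eta_j$, independent of $f$, and arrays $z_j\in\Z^{\Lambda_j}$ such that
\[
 f_J=\sum_{0\leq j\leq CJ}\eta_j\sum_{m\in\Lambda_j}z_{j,m}\psi_{j,m}
\]
satisfies $\|f-f_J\|_\DD\leq C2^{-\alpha J}$. Here $|\log_2\eta_j|\leq CJ$, and with $\ell=j-J$ the pair $(\Lambda,z)=(\Lambda_j,z_j)$ satisfies
\begin{equation}\label{eq:sizes}
\begin{aligned}
 |\Lambda|&\leq CH2^{-2\beta|\ell|},&\|z\|_1&\leq CH2^{(A-2\beta)|\ell|}&&\text{if }\ell\leq0,\\
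 \|z\|_1&\leq CH2^{-2\beta|\ell|},&|\Lambda|&\leq CH2^{(A-2\beta)|\ell|}&&\text{if }\ell>0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Given $\theta_\ell>0$, choose a power of two $\eta_j\asymp2^{-jn}\theta_\ell$, and obtain $z_{j,m}$ by rounding $c_{j,m}/\eta_j$ toward zero. Then $|z_{j,m}|\leq|c_{j,m}|/\eta_j$ and $|c_{j,m}-\eta_jz_{j,m}|\leq\min\{\eta_j,|c_{j,m}|\}$. Let $E_j$ be the resulting error of level $j$ in $\DD$. Note that $|\Lambda_j|\leq CH2^{d\ell}$.

For $\ell\leq0$, take $\theta_\ell=2^{-(\alpha+1)|\ell|}$. By \eqref{eq:level}, \eqref{eq:DP} and H\"older's inequality,
\[
 E_j\leq C2^{-\alpha j}\theta_\ell=C2^{-\alpha J}2^{-|\ell|},\qquad\|z_j\|_1\leq C2^{jd}/\theta_\ell\leq CH2^{(\alpha+1)|\ell|}.
\]
For $\ell>0$ and $p=q$, we put $z_j=0$ instead, so that $E_j\leq C2^{-\alpha J}2^{-\alpha\ell}$.

For $\ell>0$ and $p<q$, take $\theta_\ell=2^{\vartheta\ell}$ with $d/p<\vartheta<\alpha/(1-p/q)$. Such a $\vartheta$ exists by \eqref{eq:compact}. We have $\|c_j-\eta_jz_j\|_q\leq\eta_j^{1-p/q}\|c_j\|_p^{p/q}$, and $z_j$ has integer entries. Hence
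\[
 E_j\leq C2^{-\alpha J}2^{-(\alpha-\vartheta(1-p/q))\ell},\qquad\|z_j\|_1\leq\|z_j\|_p^p\leq CH2^{-(\vartheta p-d)\ell}.
\]
In particular, $z_j=0$ for $j>CJ$.

The errors $E_j$ add up to at most $C2^{-\alpha J}$. Finally, \eqref{eq:sizes} holds with $2\beta=\min\{1,\vartheta p-d\}$, or $2\beta=1$ if $p=q$, and any integer $A\geq\max\{d,\alpha+1\}+1$.
\end{proof}

\subsection{Cutting Into Words}

Put $C_*=\sup_{t\geq0}(5+At)2^{-\beta t}$, and fix $\delta\in(0,1/(8d)]$ with $(4A+2C_*)\delta\leq1/16$. We call a level \emph{critical} if $|\ell|\leq\delta J$. For a critical level, set
\[
 K_0=\lceil\delta J2^{-\beta|\ell|}\rceil,\qquad
 (K,S)=\begin{cases}(K_0,\,2^{A|\ell|}K_0)&\text{if }\ell\leq0,\\(2^{A|\ell|}K_0,\,K_0)&\text{if }\ell>0.\end{cases}
\]
Then \eqref{eq:sizes} implies
\begin{equation}\label{eq:count}
 |\Lambda|/K+\|z\|_1/S\leq C2^{-\beta|\ell|}H/J.
\end{equation}
A \emph{word} is a nonempty integer vector with at most $K$ entries and $\ell^1$ norm at most $2S$. Let $\WW$ be the set of all words.

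\begin{lemma}\label{lem:words}
We have $K|\WW|\leq C2^{J/8}$. Moreover, after at most $\|v\|_1/S$ of its entries have been set to zero, every $v\in\Z^N$ is a concatenation of at most $N/K+\|v\|_1/S+1$ words.
\end{lemma}

\begin{proof}
Let $a\leq b$ be the numbers $K$ and $2S$ in increasing order. Then $a\leq2K_0$ and $b/a\leq2^{A|\ell|+1}$. For a word with a given number of entries, there are at most $\binom{a+b}a\leq(6b/a)^a$ choices of absolute values and at most $2^a$ choices of signs. Consequently,
\begin{align*}
 \log_2(K|\WW|)&\leq2\log_2K+2K_0(5+A|\ell|)\\
 &\leq2\log_2(J+1)+10+(4A+2C_*)\delta J\leq J/8+C.
\end{align*}

For the second claim, set all entries with $|v_i|>S$ to zero. Read the remaining vector from left to right, and end a word as soon as it has $K$ entries or norm at least $S$. Each word then has norm at most $2S$, and each word except the last was ended for one of these two reasons.
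\end{proof}

\subsection{Reduction to Blocks}

Let $e=\max\{d,2\}$ and $P=3r+2$. A \emph{block} of a critical level $j$ is a function
\begin{equation}\label{eq:block}
 v\mapsto\eta_j\sum_{m\in\Lambda}z_m\prod_{i=1}^e\psi(2^{j_i}v_i-m_i),\qquad v\in\R^e,
\end{equation}
with the following properties. The set $\Lambda$ is a product of integer intervals with $N_1,\dots,N_e$ elements. Only the integer array $z$ depends on $f$. The pair $(\Lambda,z)$ satisfies \eqref{eq:sizes}, and
\begin{equation}\label{eq:sides}
 N_i+|\Lambda|/N_i\leq CH2^{-J/4}\qquad\text{for }i=1,\dots,e.
\end{equation}
Since $e\geq2$, condition \eqref{eq:sides} holds whenever $|\Lambda|\leq CH2^{J/8}$ and all $N_i\geq c2^{3J/8}$. For $d\geq2$, each critical level of $f_J$ is therefore a block in the variable $v=x$.

For $d=1$ we create a second variable by folding the interval. Let $j_0=\lfloor J/2\rfloor$, $u=2^{j_0}x$ and $N=2^{j-j_0}\geq2^{3J/8}$. We take $J_0$ so large that $N\geq r$. By \eqref{eq:repro}, the function $\chi=\sum_{i=-r}^1\psi(\cdot-i)$ equals one on $[0,2]$, and it is supported in $[-r,r+2]$. Let $y=\sum_iy_i\psi(\cdot-i)$, where $(y_i)$ has period $P$ and $y_i=i+(r+1)/2$ for $-2r\leq i\leq r+1$. Then $y$ has period $P$, and $y(t)=t$ on $[-r,r+2]$.

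Write $m\in\Lambda_j$ as $m=aN+m'$ with $0\leq m'<N$, and let $\bar a\in\{0,\dots,P-1\}$ be the residue of $a$ modulo $P$. Then
\begin{equation}\label{eq:fold}
 \psi(2^jx-m)=\chi(u-a)\,\psi\big(Ny(u-\bar a)-m'\big).
\end{equation}
Indeed, the left side equals $\psi(N(u-a)-m')$ and vanishes unless $u-a\in[0,2]$, while $y(u-\bar a)=u-a$ wherever $\chi(u-a)\neq0$.

Expand $\chi$ in \eqref{eq:fold} and sort by $\bar a$. This writes level $j$ as a sum of $P$ functions \eqref{eq:block}, evaluated at $v=(x,y(u-\bar a))$. Each has $N_1\asymp2^{j_0}$, $N_2=N$ and $\|z\|_1\leq(r+2)\|z_j\|_1$, and so is a block. All levels use the same map
\[
 Y(x)=\big(x,\,y(2^{j_0}x),\,y(2^{j_0}x-1),\dots,\,y(2^{j_0}x-P+1)\big).
\]
On $\Omega$, its components are spline sums with one factor, rank one and length at most $C2^{J/2}$. For $d=1$, we use $Y$ as the first stage of every chain below.

By \eqref{eq:sizes}, the noncritical levels together have at most
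\begin{equation}\label{eq:rest}
 \sum_{|\ell|>\delta J}\min\{|\Lambda_j|,\|z_j\|_1\}\leq CH2^{-2\beta\delta J}
\end{equation}
nonzero coefficients. Each of these becomes one term of bounded length in a spline sum. For $d=1$, we supply a second factor that equals one on $\Omega$.

In what follows, all knots and coefficients are bounded by $2^{CJ}$ and are integer multiples of $1/(r!\,2^{CJ})$, for a suitable integer $C$. All lengths are at most $2^{CJ}$. So $Q_J=r!\,2^{CJ}$ is a common height, and we may assume $Q_J\geq2^{\alpha J}$.

\subsection{Rank-One Decomposition: Proof of (i)}

Consider a block. A \emph{row} of $z$ is obtained by fixing all indices except $m_2$. A \emph{placed word} is a vector with $N_2$ entries that consists of a word in consecutive positions and zeros elsewhere. There are at most $N_2|\WW|$ placed words. By Lemma~\ref{lem:words}, every row $v$ is a sum of at most $N_2/K+2\|v\|_1/S+1$ integer multiples of placed words. Here each entry that was set to zero is restored as a multiple of the word $(1)$.

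Fix $m_3,\dots,m_e$, and let $u_w(m_1)$ be the total coefficient of the placed word $w$ in row $m_1$. The corresponding slice of $z$ is the matrix $\sum_wu_w\otimes w$. Its contribution to the block is
\[
 \sum_w\Big(\eta_j\sum_{m_1}u_w(m_1)\psi(2^{j_1}v_1-m_1)\Big)\Big(\sum_{m_2}w(m_2)\psi(2^{j_2}v_2-m_2)\Big)\prod_{i\geq3}\psi(2^{j_i}v_i-m_i).
\]
Discard zero summands and add up the $|\Lambda|/(N_1N_2)$ slices. The result is a spline sum of rank $T\leq|\WW||\Lambda|/N_1$. By Lemma~\ref{lem:words} and \eqref{eq:sides}, we have $KT\leq CH2^{-J/8}$.

The first factors contain at most $|\Lambda|/K+2\|z\|_1/S+|\Lambda|/N_2$ B-splines in total, and the other factors contain at most $(K+e)T$. Each B-spline has $r+2$ knots, and there are at most $C\sum_iN_i$ distinct pairs of a variable and a knot. By \eqref{eq:count} and \eqref{eq:sides}, the block thus has
\[
 \text{length}\leq CH\big(2^{-\beta|\ell|}/J+2^{-J/8}\big),\qquad\text{variety}\leq CH2^{-J/8}.
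\]
Sum over the critical levels, and add the terms counted in \eqref{eq:rest} and, for $d=1$, the stage $Y$. The total length is at most $CH/J$. The total variety is at most $CH(J2^{-J/8}+2^{-2\beta\delta J})\leq CH^{1-\omega}$ for some $\omega>0$.

\subsection{Table Lookup: Proof of (ii)}

Fix $h\in\N$ with $2^h\geq2r$ and put
\[
 \zeta(t)=\frac1{r!}\sum_{i=0}^r(-1)^i\binom ri\big(2^h(t+\tfrac34)-i\big)_+^r.
\]
This spline vanishes for $t\leq-3/4$ and equals one for $t\geq-1/4$. Integer combinations of its integer shifts produce any finite staircase with integer values, using $r+1$ knots per jump.

Consider a block. Number $\Lambda$ lexicographically by $\mathrm{ind}:\Lambda\to\{0,\dots,|\Lambda|-1\}$. The map $\mathrm{ind}$ is a sum of integer-valued functions of the single indices $m_i$. Apply Lemma~\ref{lem:words} to $z$, read in this order. Each entry that is set to zero becomes a separate term of bounded length, like those in \eqref{eq:rest}. Call the remaining array $z'$. It is a concatenation of at most $|\Lambda|/K+\|z\|_1/S+1$ words. We use three kinds of auxiliary splines.
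\begin{itemize}
\item \emph{The table.} Write all words of $\WW$ one after another, and let $\mathrm{Tab}$ be a staircase whose value at the integer $i$ is the $i$-th entry of this list. It has at most $CK|\WW|\leq C2^{J/8}$ knots and does not depend on $f$.
\item \emph{The address.} Suppose that the $l$-th word of $z'$ starts at position $t_l$, and that the same word starts at position $o_l$ of the table. With $o_0=t_0=0$ and $l$ running from one, put
\[
 \mathrm{Adr}(t)=t+\sum_l\big((o_l-t_l)-(o_{l-1}-t_{l-1})\big)\zeta(t-t_l).
\]
Then $\mathrm{Tab}(\mathrm{Adr}(\mathrm{ind}(m)))=z'_m$ for all $m\in\Lambda$.
\item \emph{The index.} Fix $a\in\{0,\dots,P-1\}^e$. The supports of the functions $\psi(\cdot-m_i)$ with $m_i\equiv a_i\pmod P$ are separated by gaps of length at least one. Hence there is a sum $\Theta_a(v)$ of $e$ staircases, in the variables $2^{j_i}v_i$, that equals $\mathrm{ind}(m)$ on the support of $\prod_i\psi(2^{j_i}v_i-m_i)$ for every $m\in\Lambda$ with $m\equiv a\pmod P$. It has at most $C\sum_iN_i$ knots and does not depend on $f$.
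\end{itemize}
It follows that the block with coefficients $z'$ equals
\[
 \sum_a\ \eta_j\,\mathrm{Tab}\big(\mathrm{Adr}(\Theta_a(v))\big)\prod_{i=1}^e\ \sum_{m_i\equiv a_i}\psi(2^{j_i}v_i-m_i),
\]
where $m_i$ runs over the $i$-th side of $\Lambda$. Each of the $P^e$ summands is computed in three stages: first $v\mapsto(v,\Theta_a(v))$, then $(v,t)\mapsto(v,\mathrm{Adr}(t))$, and finally a spline sum of rank one with $e+1$ factors. The identity maps that occur are written as splines by \eqref{eq:repro}, on an interval $[-2^{CJ},2^{CJ}]$ that contains all their arguments for $x\in\Omega$.

As far as shapes are concerned, only the number of separate terms and the number of knots of $\mathrm{Adr}$ depend on $f$. We raise them to the uniform bounds given by \eqref{eq:count} and \eqref{eq:rest} by inserting zero coefficients. Each block then contributes length at most $CH(2^{-\beta|\ell|}/J+2^{-J/8})$, including the copies of $Y$ if $d=1$. All separate terms are collected in one further chain. Altogether there are at most $CJ$ chains, of total length at most $CH/J$. \qed

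\section{Types of the Activation Functions in Table~\ref{tab}}\label{app:act}

\textbf{The class of G\"uhring and Raslan.} Let $\varrho$ be $(j,\tau)$-PU-admissible in the sense of \cite[Definition~4.2]{GR} with $k\leq j$. Then $\varrho^{(\tau)}$ tends at least polynomially fast to limits $A<B$ at $-\infty$ and $+\infty$, and the derivatives of orders $1,\dots,k$ are bounded. So
\begin{equation}\label{eq:steps}
 \sigma(t)=\frac{\varrho(t)-A}{B-A}\quad\text{if }\tau=0,\qquad\sigma(t)=\frac{\varrho(t+1)-\varrho(t)-A}{B-A}\quad\text{if }\tau=1
\end{equation}
is a step. For $\varrho=t_+^a$, the function $\frac1{a!}\sum_{i=0}^a(-1)^i\binom ai\varrho(t-i)$ equals $\hs$ outside $[0,a]$ and is a step as well. The last hypothesis of \cite[Theorem~4.9]{GR} says that $\varrho$ is curved. All activation functions of that theorem are therefore of type II.

\medskip\noindent\textbf{Type I.} The functions in the first six rows are analytic and not polynomial on $(-\infty,0)$. It remains to see that the steps \eqref{eq:steps} are regular. For sigmoid, tanh, softplus, swish and ELU, the function $\sigma-\hs$ and all its derivatives decay exponentially at $\pm\infty$. For arctan, softsign and the two inverse square root units, $\sigma-\hs$ is given near each of $\pm\infty$ by a convergent power series in $1/t$ without constant term. Differentiating this series gives regularity with $D=1$.

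\medskip\noindent\textbf{Types III and IV.} The last two rows follow directly from Definition~\ref{def:types}.

\end{document}
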